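\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title{On the classification of contact metric $(k,\mu)$--spaces via a single curvature identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a contact metric manifold of dimension at least five with $R(X,\varphi X)\xi=0$ for all $X\perp\xi$ is $K$-contact or a $(k,\mu)$--space. It follows that, in any dimension, every strongly locally $\varphi$--symmetric space is a $(k,\mu)$--space, which answers a question of Boeckx. The classification by tangent sphere and tangent hyperquadric bundles therefore holds under these weaker hypotheses. We also determine the locally homogeneous tangent hyperquadric bundles of Lorentzian manifolds, and the Boeckx invariants of compact $(k,\mu)$--spaces.
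\end{abstract}

\section{Introduction}

Following Blair, Koufogiorgos and Papantoniou \cite{BKP}, a contact metric manifold $(M,\varphi,\xi,\eta,g)$ is called a \emph{$(k,\mu)$--space} if there are constants $k,\mu$ with
\begin{equation}\label{kmu}
R(X,Y)\xi=k(\eta(Y)X-\eta(X)Y)+\mu(\eta(Y)hX-\eta(X)hY)
\end{equation}
for all vector fields $X,Y$, where $h=\frac12\mathcal L_\xi\varphi$. The case $k=1$ is that of Sasakian manifolds. The remaining spaces are determined, locally and up to $\mathcal D$-homothety, by their dimension and by a real number $I$, the Boeckx invariant \cite{B00}. Tangent sphere bundles $T_1N$ of Riemannian space forms realize the values $I>-1$. Loiudice and Lotta \cite{LL} realized the values $I\leqslant-1$ by the tangent hyperquadric bundles $T_{-1}N$ of Lorentzian space forms, after proving that $T_{-1}N$ is locally $CR$-symmetric exactly when $N$ has constant curvature. In \cite{LL19} they described the models with $I\neq\pm1$ as homogeneous spaces.

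\smallskip
Several apparently weaker conditions are known to lead to the same list. In the non-Sasakian case, \eqref{kmu} is equivalent to local $CR$-symmetry, by a theorem of Dileo and Lotta \cite{DL}. Boeckx and Cho \cite{BC} derived \eqref{kmu} from the $\eta$-parallelism of a nonzero $h$. In dimension at least five, Koufogiorgos, Markellos and Papantoniou \cite{KMP} showed that nothing new is obtained by allowing variable coefficients and an additional term in $\varphi h$.

\smallskip
A purely Riemannian symmetry condition was introduced by Boeckx and Vanhecke \cite{BV}: $M$ is \emph{strongly locally $\varphi$--symmetric} if the reflections in the integral curves of $\xi$ are local isometries. These reflections are not required to preserve the contact distribution. Boeckx proved that non-Sasakian $(k,\mu)$--spaces have this property \cite{B99}, and asked whether every strongly locally $\varphi$--symmetric space is a $(k,\mu)$--space (see \cite{B06}). The answer is positive for tangent sphere bundles \cite{BV}, in dimension three \cite{CPV}, and for locally homogeneous contact metric manifolds \cite{B06}. To our knowledge the general case has remained open.

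\smallskip
Our aim is to show that the whole classification follows from the identity
\begin{equation}\label{star}
R(X,\varphi X)\xi=0\qquad\text{for all } X\perp\xi,
\end{equation}
which is implied by each of the conditions above. We prove that \emph{in dimension at least five, \eqref{star} holds if and only if $M$ is $K$-contact or a $(k,\mu)$--space} (Theorem~\ref{main}). No homogeneity, $CR$-integrability or assumption on $R(\cdot,\xi)\xi$ is needed. As a consequence, Boeckx's question has a positive answer in every dimension (Theorem~\ref{sym}). The equivalence fails in dimension three, and an example shows that it is not enough for $R(X,\varphi X)\xi$ to be orthogonal to $X$ and $\varphi X$.

\smallskip
We then return to the Lorentzian models. In the theorem of Loiudice and Lotta, $CR$-symmetry of $T_{-1}N$ can be replaced by \eqref{star}, by local homogeneity of the Webster metric, or just by boundedness of its Ricci curvature on each fibre (Theorem~\ref{hyp}). This differs from the Riemannian situation, where $T_1N$ is homogeneous for every two-point homogeneous space $N$. Finally, the local classification hides a global obstruction: compact $(k,\mu)$--spaces exist for every dimension and every $I\neq-1$, but for $I=-1$ they exist only in dimensions $3$, $5$ and $7$ (Theorem~\ref{compact}).

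\section{Preliminaries}

\subsection{Contact metric $(k,\mu)$ manifolds}

Our conventions are those of \cite{Blair}. Throughout, $M$ is a connected contact metric manifold of dimension $2n+1$, $HM=\ker\eta$, $\di\eta(X,Y)=g(X,\varphi Y)$, $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. The operator $h$ is symmetric, anticommutes with $\varphi$ and annihilates $\xi$. One calls $M$ \emph{$K$-contact} if $h=0$. We shall use the following identities \cite[Chapters 6 and 7]{Blair}, the last of which is due to Olszak:
\begin{gather}
\nabla_X\xi=-\varphi X-\varphi hX,\qquad \nabla_\xi\varphi=0,\qquad \Ric(\xi,\xi)=2n-\tr h^2,\label{basic}\\
(\nabla_X\varphi)Y+(\nabla_{\varphi X}\varphi)\varphi Y=2g(X,Y)\xi,\qquad X,Y\in HM.\label{olszak}
\end{gather}
Since $\eta([X,\varphi X])=2g(X,X)$ for sections $X$ of $HM$, a function whose differential vanishes on $HM$ is locally constant.

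On a non-Sasakian $(k,\mu)$--space one has $k<1$, and the eigenvalues of $h$ on $HM$ are $\pm\lambda$, where $\lambda=\sqrt{1-k}$ \cite{BKP}. The eigenbundles are denoted by $\mathcal D(\pm\lambda)$, and the Boeckx invariant is $I=(1-\mu/2)/\lambda$.

\begin{theorem*}[\cite{B00}]
Two non-Sasakian $(k,\mu)$--spaces of equal dimension have the same invariant $I$ if and only if they are locally equivalent up to a $\mathcal D$-homothetic deformation. The equivalence is global when both are complete and simply connected.
\end{theorem*}

\subsection{$CR$ symmetries and characteristic reflections}

For $p\in M$ put $L_p=-\mathrm{Id}+2\eta_p\otimes\xi_p$. A local \emph{$CR$ symmetry} at $p$ is a local isometry that fixes $p$, preserves $HM$ and $\varphi|_{HM}$, and induces $-\mathrm{Id}$ on $H_pM$. Its differential at $p$ is then $L_p$ \cite[Lemma 3.1]{DL}. If there is one at every point, $M$ is a \emph{locally symmetric pseudo-Hermitian manifold}. The local reflection in the integral curve of $\xi$ through $p$ also has differential $L_p$ at $p$.

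\begin{theorem*}[\cite{B99}, \cite{DL}]
A non-Sasakian $(k,\mu)$--space is strongly locally $\varphi$--symmetric and is a locally symmetric pseudo-Hermitian manifold.
\end{theorem*}

\subsection{Tangent sphere bundles and tangent hyperquadric bundles}

Let $(N^{n+1},\langle\,,\rangle)$ be Riemannian ($\varepsilon=1$) or Lorentzian ($\varepsilon=-1$), and let $T_\varepsilon N=\{(p,u)\in TN:\langle u,u\rangle=\varepsilon\}$. We write $X^H,X^V$ for horizontal and vertical lifts. For the \emph{standard contact metric structure} of $T_\varepsilon N$ (see \cite[Chapter 9]{Blair} and \cite{LL}), the contact distribution at $(p,u)$ consists of the vectors $X^H+Y^V$ with $X,Y\perp u$. On it the Webster metric $g$ is one quarter of the Sasaki metric, and
$$\xi=2\varepsilon u^H,\qquad \varphi X^H=X^V,\qquad \varphi X^V=-X^H.$$
Let $R_uX=R^N(X,u)u$ be the Jacobi operator on the Euclidean space $u^\perp$. If $X\perp u$ is parallel along the geodesic tangent to $u$, then $[\xi,X^V]=-2\varepsilon X^H$ and $[\xi,X^H]=2\varepsilon(R_uX)^V$. Hence
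\begin{equation}\label{hbundle}
hX^V=\varepsilon(X-R_uX)^V,\qquad hX^H=-\varepsilon(X-R_uX)^H.
\end{equation}

\begin{theorem*}[\cite{BKP} for $\varepsilon=1$, \cite{LL} for $\varepsilon=-1$]
If $N$ has constant curvature $c\neq\varepsilon$, then $T_\varepsilon N$ is a non-Sasakian $(k,\mu)$--space with
$$I_{T_1N}=\frac{1+c}{|1-c|},\qquad I_{T_{-1}N}=\frac{c-1}{|c+1|}.$$
Moreover, $T_{-1}N$ is a locally symmetric pseudo-Hermitian manifold for every constant value of $c$.
\end{theorem*}

\subsection{The induced connection on the contact distribution}

For a section $Y$ of $HM$ and any vector $X$, let $D_XY$ be the orthogonal projection of $\nabla_XY$ to $HM$. Then $D$ is a metric connection on $HM$, and we denote its curvature by $R^D$. Put
$$S=h\varphi,\qquad B=\nabla\xi=S-\varphi.$$
The operator $S$ is symmetric and anticommutes with $\varphi$. On $HM$ we have $S^2=h^2$ and $B^2=h^2-\mathrm{Id}$. For sections $X,Y$ of $HM$ we have $\nabla_XY=D_XY-g(BX,Y)\xi$, which gives
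\begin{gather}
[X,Y]=D_XY-D_YX+2g(\varphi X,Y)\xi,\label{bracket}\\
R(X,Y)\xi=(D_XB)Y-(D_YB)X,\label{codazzi}\\
R(X,\xi)\xi=-(D_\xi S)X+X-h^2X.\label{jacobi}
\end{gather}
For $X_3,X_4\in HM$ and arbitrary $X_1,X_2$, the Gauss equation reads
\begin{equation}\label{gauss}
\begin{aligned}
R^D(X_1,X_2,X_3,X_4)={}&R(X_1,X_2,X_3,X_4)+g(BX_2,X_3)g(BX_1,X_4)\\
&-g(BX_1,X_3)g(BX_2,X_4).
\end{aligned}
\end{equation}

We extend all tensors complex multilinearly and write $HM\otimes\mathbb C=H^{1,0}\oplus H^{0,1}$, where $\varphi=i$ on $H^{1,0}$. Both summands are maximal isotropic for $g$, and $S$ interchanges them. For sections $Z,U,V$ of $H^{1,0}$ set
$$\nu(Z,U,V)=g(D_ZU,V)=\tfrac1{2i}\,g((D_Z\varphi)U,V).$$
This is a tensor, skew in $U,V$. Note that $D_ZU\in H^{1,0}$ if and only if $\nu(Z,U,\cdot)=0$.

\begin{lemma}\label{general}
Let $Z,U,V,W\in H^{1,0}$. Then:
\begin{enumerate}[(i)]
\item $D_{\bar W}$ and $D_\xi$ preserve $H^{1,0}$, while $D_W$ and $D_\xi$ preserve $H^{0,1}$;
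\item $\nu(Z,U,V)+\nu(U,V,Z)+\nu(V,Z,U)=0$;
\item $g((D_ZS)\bar W,U)=-\nu(Z,U,S\bar W)$;
\item $R(Z,\bar W)\xi=(D_ZS)\bar W-(D_{\bar W}S)Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{olszak} gives $(D_{\bar W}\varphi)Z=0$. Together with $D_\xi\varphi=0$ and conjugation, this proves (i), and (iv) then follows from \eqref{codazzi}. Identity (ii) expresses the fact that $g(\cdot,\varphi\,\cdot)=\di\eta$ is closed. For (iii), expand
$$g((D_ZS)\bar W,U)=Z\big(g(S\bar W,U)\big)-g(S\bar W,D_ZU)-g(SD_Z\bar W,U).$$
The first and last terms vanish, because $S\bar W$ and $SD_Z\bar W$ lie in $H^{1,0}$.
\end{proof}

For $X=Z+\bar Z$ we have $R(X,\varphi X)=-2iR(Z,\bar Z)$. By polarization, \eqref{star} is therefore equivalent to
\begin{equation}\label{starC}
R(Z,\bar W)\xi=0\qquad\text{for all }Z,W\in H^{1,0}.
\end{equation}

\section{A curvature characterization of $(k,\mu)$ structures}

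This section contains the main result and its consequences for the classification.

\begin{theorem}\label{main}
Let $M^{2n+1}$ be a connected contact metric manifold. If $n=1$, assume that $\Ric(\xi,\xi)$ is constant. Then $R(X,\varphi X)\xi=0$ for all $X\in HM$ if and only if $M$ is $K$-contact or a $(k,\mu)$--space.
\end{theorem}

The proof needs two lemmas, in which we assume \eqref{starC}. Let $M_0$ be the open dense set on which the rank of $h$ is locally constant. Over $M_0$ there is a smooth splitting
$$H^{1,0}=E\oplus E_0,\qquad E=S(H^{0,1}),\qquad E_0=\ker S\cap H^{1,0},$$
which is orthogonal for the Hermitian product $g(Z,\bar W)$.

\begin{lemma}\label{first}
On $M_0$, the tensor $\nu$ vanishes whenever one of its arguments lies in $E$. Moreover,
\begin{equation}\label{holo}
(D_{\bar W}S)Z=(D_ZS)\bar W=0,\qquad Z,W\in H^{1,0}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{starC} and Lemma~\ref{general}(iii), (iv),
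\begin{equation}\label{key}
g((D_{\bar W}S)Z,U)=-\nu(Z,U,S\bar W),\qquad Z,U,W\in H^{1,0}.
\end{equation}
Fix $V=S\bar W\in E$. The left side is symmetric in $Z,U$, hence so is $\nu(Z,U,V)$. Lemma~\ref{general}(ii) gives
$$\nu(V,Z,U)=\nu(U,Z,V)-\nu(Z,U,V)=0.$$
So $\nu$ vanishes when its first argument is in $E$. In particular, the symmetric form $\nu(Z,U,V)$ vanishes if $Z$ or $U$ is in $E$. If $Z,U$ are sections of $E_0$, the left side of \eqref{key} equals $g(D_{\bar W}(SZ),U)-g(D_{\bar W}Z,SU)=0$. Thus $\nu(\cdot,\cdot,V)=0$, and the first claim follows by skew-symmetry in the last two arguments.

Now \eqref{key} shows that $g((D_{\bar W}S)Z,U)=0$. Also, $g((D_{\bar W}S)Z,\bar U)$ is the conjugate of $g((D_WS)\bar Z,U)=-\nu(W,U,S\bar Z)=0$. Hence $(D_{\bar W}S)Z=0$, and conjugation gives the other half of \eqref{holo}.
\end{proof}

\begin{lemma}\label{second}
At every point of $M_0$ where $h\neq0$, we have $h^2=\lambda^2\,\mathrm{Id}$ on $HM$ for some $\lambda>0$. In particular, $E=H^{1,0}$ and $\nu=0$ there.
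\end{lemma}

\begin{proof}
Let $Z,U,V$ be sections of $H^{1,0}$, and let $W,Y$ be sections of $E$. By Lemmas \ref{general}(i) and \ref{first}:
\begin{enumerate}[(1)]
\item $D_A\bar W\in H^{0,1}$ for every complex tangent vector $A$;
\item $D_{\bar W}$ and $D_{\bar Y}$ preserve $H^{0,1}$.
\end{enumerate}
It follows from \eqref{bracket} that $[\bar Z,\bar W]\in H^{0,1}$. Derivatives in the directions of $H^{0,1}$ preserve $H^{1,0}$ and, by \eqref{holo}, commute with $S$ on $H^{1,0}$. Therefore $R^D(\bar Z,\bar W)SU=SR^D(\bar Z,\bar W)U$. Pairing with $V$ and using that $R^D(\bar Z,\bar W)$ is skew, we get
\begin{equation}\label{comm}
R^D(\bar Z,\bar W,U,SV)+R^D(\bar Z,\bar W,V,SU)=0.
\end{equation}

We compute these terms from the pair symmetry of $R$. By (1), (2) and Lemma~\ref{general}(i), each term of
$$R^D(U,\bar Y)\bar W=D_UD_{\bar Y}\bar W-D_{\bar Y}D_U\bar W-D_{[U,\bar Y]}\bar W$$
lies in $H^{0,1}$. Hence $R^D(U,\bar Y,\bar Z,\bar W)=0$. Now write \eqref{gauss} for $(\bar Z,\bar W,U,\bar Y)$ and for $(U,\bar Y,\bar Z,\bar W)$, and subtract. Since
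$$g(B\bar Z,U)=i\,g(U,\bar Z)=-g(BU,\bar Z),\qquad g(B\bar Z,\bar Y)=g(S\bar Z,\bar Y),$$
the result is
\begin{equation}\label{02}
R^D(\bar Z,\bar W,U,\bar Y)=2i\big(g(U,\bar W)\,g(S\bar Z,\bar Y)-g(U,\bar Z)\,g(S\bar W,\bar Y)\big).
\end{equation}
This applies to $\bar Y=SU$ and to $\bar Y=SV$, because $S(H^{1,0})=\bar E$.

At the given point, choose a unitary basis of $H^{1,0}$ consisting of eigenvectors of $h^2$. One of them, $W$, has an eigenvalue $\lambda^2>0$, and so $W\in E$. Let $Z$ be any other element of the basis, with eigenvalue $\lambda'^2$. For $U=W$ and $V=Z$, equations \eqref{comm} and \eqref{02} give $2i\lambda'^2-2i\lambda^2=0$. Thus $h^2=\lambda^2\,\mathrm{Id}$, and the last assertion follows from Lemma~\ref{first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A $(k,\mu)$--space clearly satisfies \eqref{star}, and a $K$-contact manifold satisfies \eqref{starC} by Lemma~\ref{general}(iv). Conversely, assume \eqref{starC} and suppose that $h$ is not identically zero.

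\smallskip
We first show that $\tr h^2$ is constant. On the open set $\Omega=M_0\cap\{h\neq0\}$ we have $\nu=0$, so $D$ preserves $H^{1,0}$ and $D\varphi=0$. Let $Z,U,V,W\in H^{1,0}$. Differentiating $S^2=\lambda^2\,\mathrm{Id}$ and using \eqref{holo}, we obtain $(D_ZS)S\bar W=Z(\lambda^2)\bar W$. Equivalently,
\begin{equation}\label{recurrent}
(D_ZS)U=\lambda^{-2}Z(\lambda^2)\,SU.
\end{equation}
Since $B\xi=0$ and $R^D$ preserves $H^{1,0}$, equation \eqref{gauss} gives
$$R(Z,U,\xi,V)=R(\xi,V,Z,U)=R^D(\xi,V,Z,U)=0.$$
By \eqref{codazzi} and \eqref{recurrent}, this means that $Z(\lambda^2)SU=U(\lambda^2)SZ$. If $n\geqslant2$, we may take $Z$ and $U$ independent, and we find $Z(\lambda^2)=0$. Hence $\tr h^2$ is locally constant on $\Omega$. It vanishes on the open set $M_0\smallsetminus\Omega$, so its differential is zero on $M_0$, and then on $M$. If $n=1$, the constancy of $\tr h^2$ is our assumption, by \eqref{basic}.

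Consequently $\Omega=M_0$ is dense and $\lambda$ is a positive constant. By \eqref{holo}, \eqref{recurrent} and continuity, the following hold on all of $M$:
\begin{equation}\label{parallel}
h^2|_{HM}=\lambda^2\,\mathrm{Id},\qquad D\varphi=0,\qquad D_Xh=0\quad(X\in HM).
\end{equation}
In particular $h$ is $\eta$-parallel, and one could now invoke \cite{BC}. With \eqref{parallel} at hand the rest is short, so we include it.

\smallskip
By \eqref{codazzi}, $R(X,Y)\xi=0$ for $X,Y\in HM$. Put $\dot h=D_\xi h$. By \eqref{bracket} and \eqref{parallel}, $[R^D(X,Y),h]=-2g(\varphi X,Y)\dot h$. Take $X,X'$ in the $\lambda$-eigenspace of $h$ and $Y,Y'$ in the $(-\lambda)$-eigenspace. Then
$$\lambda R^D(X,Y,X',Y')=-g(\varphi X,Y)\,g(\dot hX',Y').$$
On the other hand, \eqref{gauss} gives
$$R^D(X,Y,X',Y')=R(X,Y,X',Y')+(\lambda^2-1)\,g(\varphi X',Y)\,g(\varphi X,Y'),$$
which is symmetric under the exchange of $(X,Y)$ and $(X',Y')$. Hence
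$$g(\varphi X,Y)\,g(\dot hX',Y')=g(\varphi X',Y')\,g(\dot hX,Y).$$
Choosing $Y=\varphi X\neq0$, we see that $g(\dot hX',Y')$ is a multiple of $g(\varphi X',Y')$, with a factor independent of $X',Y'$. Both $\dot h$ and $h\varphi$ are symmetric and anticommute with $h$. It follows that $\dot h=\mu\,h\varphi$ for a smooth function $\mu$.

Finally, let $X,Y,Z$ be sections of $HM$. We have $R^D(\xi,X,Y,Z)=R(Y,Z,\xi,X)=0$. Since $[\xi,X]\in HM$, this yields
$$0=[R^D(\xi,X),h]=-D_X\dot h=-X(\mu)\,h\varphi.$$
So $\mu$ is constant. As $D_\xi S=-\mu h$, equation \eqref{jacobi} becomes $R(X,\xi)\xi=(1-\lambda^2)X+\mu hX$. Together with $R(X,Y)\xi=0$, this is \eqref{kmu} with $k=1-\lambda^2$.
\end{proof}

\begin{remark*}
For $n=1$ the additional assumption is necessary. Koufogiorgos and Tsichlias \cite{KT} constructed three-dimensional contact metric manifolds satisfying \eqref{kmu}, and hence \eqref{star}, with nonconstant functions $k,\mu$.
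\end{remark*}

The next example shows that \eqref{star} cannot be replaced by its components along $X$ and $\varphi X$.

\begin{example*}
Let $N=\mathbb{C}P^m$, $m\geqslant2$, with complex structure $j$ and holomorphic sectional curvature $4$. By \eqref{hbundle}, the eigenvalues of $h$ on the contact distribution of $T_1N$ are $0$ and $\pm3$. So $T_1N$ is neither $K$-contact nor a $(k,\mu)$--space.

Write $X^+=X^H-iX^V$ for $X\perp u$. The image $E$ of $S$ in $H^{1,0}$ is spanned by $V=(ju)^+$, and $g(SZ,U)=a\,g(Z,\bar V)g(U,\bar V)$ on $H^{1,0}$ for a constant $a$. For $X\perp u,ju$, the formulas for the Levi-Civita connection of the Sasaki metric \cite[Section 9.1]{Blair} give
\begin{align*}
D_{X^+}V&=-i(jX)^+-\tfrac12\big(R^N(X,ju)u\big)^V-\tfrac i2\big(R^N(u,ju)X+R^N(u,X)ju\big)^H\\
&=-i(jX)^++\tfrac12(jX)^V+\tfrac{3i}2(jX)^H=\tfrac i2\,\overline{(jX)^+},
\end{align*}
and similarly $D_VV=0$. Let $Z,W\in H^{1,0}$. Since $j$ is skew, $\nu(Z,Z,V)=-g(D_ZV,Z)=0$. Since $D_{\bar W}\bar V\in H^{1,0}$, we also have
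$$g((D_{\bar W}S)Z,Z)=2a\,g(Z,\bar V)\,g(Z,D_{\bar W}\bar V)=0.$$
By Lemma~\ref{general}(iii), (iv), it follows that $g(R(Z,\bar Z)\xi,Z)=0$. Thus, for every vector $A$ in the contact distribution of $T_1N$, the vector $R(A,\varphi A)\xi$ is orthogonal to $A$ and to $\varphi A$.
\end{example*}

We can now answer Boeckx's question.

\begin{theorem}\label{sym}
For a connected non-Sasakian contact metric manifold $M^{2n+1}$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ is a $(k,\mu)$--space;
\item $M$ is a locally symmetric pseudo-Hermitian manifold;
\item $M$ is strongly locally $\varphi$--symmetric;
\item every $p\in M$ is fixed by a local isometry of $g$ with differential $L_p$;
\item $R(X,Y)\xi=0$ for all $X,Y\in HM$ and, if $n=1$, $\Ric(\xi,\xi)$ is constant.
\end{enumerate}
In particular, every strongly locally $\varphi$--symmetric space is a $(k,\mu)$--space.
\end{theorem}

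\begin{proof}
We recalled in Section 2.2 that (a) implies (b) and (c), and that each of these implies (d).

Assume (d). Then $L_p$ preserves $R$ and $\nabla R$ at $p$, so their components with an odd number of arguments in $H_pM$, the others being $\xi$, vanish. Thus for $X,Y,Z\in HM$,
$$R(X,Y,\xi,Z)=0,\qquad \Ric(X,\xi)=0,\qquad(\nabla_X\Ric)(\xi,\xi)=0.$$
Hence $X(\Ric(\xi,\xi))=2\Ric(BX,\xi)=0$, and (e) follows.

Assume (e). By Theorem~\ref{main}, it suffices to exclude that $M$ is $K$-contact. In that case \eqref{jacobi} would give $R(X,\xi)\xi=X$ on $HM$. Together with (e), this is \eqref{kmu} with $k=1$, and $M$ would be Sasakian.
\end{proof}

Combining Theorems~\ref{main} and \ref{sym} with the results recalled in Sections 2.1 and 2.3, we obtain the following extension of the classification in \cite{LL}.

\begin{corollary}
Let $M$ be a connected contact metric manifold which is not $K$-contact. Suppose that $M$ is strongly locally $\varphi$--symmetric, or that $\dim M\geqslant5$ and \eqref{star} holds. Then, up to a $\mathcal D$-homothetic deformation, $M$ is locally equivalent to one of the following:
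\begin{enumerate}[(a)]
\item $T_1N$, with $N$ Riemannian of constant curvature $c\neq1$;
\item $T_{-1}N$, with $N$ Lorentzian of constant curvature $c\in(-1,0]$.
\end{enumerate}
\end{corollary}

\section{Tangent hyperquadric bundles and their compact quotients}

The equivalence of (a) and (b) in the next statement is \cite[Theorem 1]{LL}.

\begin{theorem}\label{hyp}
Let $N^{n+1}$, $n\geqslant1$, be a connected Lorentzian manifold, and give $T_{-1}N$ its standard contact metric structure. The following are equivalent:
\begin{enumerate}[(a)]
\item $N$ has constant sectional curvature;
\item $T_{-1}N$ is a locally symmetric pseudo-Hermitian manifold;
\item $T_{-1}N$ satisfies \eqref{star};
\item the Webster metric is locally homogeneous;
\item the eigenvalues of the Ricci operator of the Webster metric are bounded on each fibre of $T_{-1}N\to N$.
\end{enumerate}
\end{theorem}

\begin{proof}
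Condition (a) implies (b) by \cite{LL}, and (b) implies (c) because $L_p$ preserves $R$. In a space form, each linear isometry between tangent spaces is the differential of a local isometry \cite[Chapter 8]{ON}, and local isometries of $N$ induce local automorphisms of $T_{-1}N$. So (a) implies (d), which clearly implies (e). It remains to deduce (a) from either (c) or (e).

Suppose $n\geqslant2$. In both cases $\tr h^2$ is bounded on each fibre. Under (c) it is locally constant by Theorem~\ref{main}, and under (e) it is bounded by \eqref{basic}. By \eqref{hbundle},
$$\tr h^2=2\tr(\mathrm{Id}-R_u)^2,$$
so the eigenvalues of the symmetric operators $R_u$ are bounded as $u$ ranges over the unit timelike vectors at a fixed $p\in N$. A timelike plane at $p$ is spanned by such a $u$ and a unit vector $X\perp u$, and its sectional curvature is $-\langle R_uX,X\rangle$. The curvature of timelike planes at $p$ is therefore bounded above and below. This forces the sectional curvature to be constant at $p$ \cite[Proposition 8.28]{ON}, and Schur's lemma gives (a).

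Suppose $n=1$, and let $K$ be the Gaussian curvature of $N$. Choose locally a unit vector $e\perp u$, depending smoothly on $(p,u)$, and put $e_1=2e^H$, $e_2=2e^V=\varphi e_1$. Then $[e_1,e_2]=2\xi$, so that $D_{e_i}e_j=0$ by \eqref{bracket}. Since $R_ue=-Ke$, equation \eqref{hbundle} gives $Be_1=-(2+K)e_2$ and $Be_2=-Ke_1$. By \eqref{codazzi},
$$R(e_1,e_2)\xi=-2\,\di K(e)\,e_1,\qquad \Ric(e_2,\xi)=-2\,\di K(e).$$
Under either (c) or (e), the linear form $\di K_p$ is thus bounded on a branch of the hyperbola $\langle e,e\rangle=1$. Hence $\di K=0$.
\end{proof}

We finish by deciding which local models have compact forms. The proof combines the description of the models in \cite{LL} with classical theorems on lattices.

\begin{theorem}\label{compact}
Let $n\geqslant1$ and $I\in\R$. There is a compact non-Sasakian $(k,\mu)$--space of dimension $2n+1$ with Boeckx invariant $I$ if and only if $I\neq-1$ or $n\leqslant3$.
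\end{theorem}

\begin{proof}
We use Borel's theorem that a connected linear semisimple Lie group contains a torsion-free cocompact lattice \cite{Borel}. In particular, compact Riemannian space forms exist for every curvature and every dimension at least two. Their tangent sphere bundles realize all $I>-1$.

For $I<-1$, choose $c\in(-1,0)$ with $I=(c-1)/(c+1)$, and let $N=\{x\in\R^{n,2}:\langle x,x\rangle=1/c\}$ be anti-de Sitter space. The group $SO_0(n,2)$ acts on each component of $T_{-1}N$ transitively, by automorphisms and with compact isotropy (compare \cite{LL19}). The quotient of a component by a torsion-free cocompact lattice is the required manifold.

\smallskip
Let $I=-1$. The future component $P=\R^{n,1}\times\mathbb H^n$ of $T_{-1}\R^{n,1}$ is a simply connected $(k,\mu)$--space with this invariant. The group $G=O^+(n,1)\ltimes\R^{n,1}$ of time-orientation preserving isometries of Minkowski space acts transitively on $P$ by automorphisms, so $P$ is complete. The isotropy group $O(n)$ induces all orthogonal transformations of $\mathcal D(\lambda)$. An automorphism fixing a point is determined by its differential on $\mathcal D(\lambda)$. Hence $G$ is the full automorphism group of $P$.

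If $n\leqslant3$, the form $q=x_1^2+\dots+x_n^2-7x_0^2$ has no nontrivial rational zero, because $7$ is not a sum of three rational squares. The integral orthogonal group of a rational form with this property is cocompact in the real one \cite{BHC}. Identify $\R^{n,1}$ with $(\R^{n+1},q)$, and choose a torsion-free subgroup $\Lambda\subset O^+(n,1)$ of finite index in $O(q,\mathbb Z)$. Then $\Lambda\ltimes\mathbb Z^{n+1}$ is a torsion-free cocompact lattice of $G$, and the quotient of $P$ by it is a compact manifold.

Now let $n\geqslant4$, and suppose that $M$ is a compact $(k,\mu)$--space with $I=-1$. By Boeckx's theorem, after a $\mathcal D$-homothety we have $M=\Gamma\backslash P$ with $\Gamma$ a cocompact lattice of $G$. Passing to a subgroup of finite index, we may assume $\Gamma\subset SO_0(n,1)\ltimes\R^{n,1}$. If the semisimple part of a connected Lie group has no compact factor, then every lattice meets the radical in a lattice and projects to a lattice of the quotient by the radical (\cite{Wang}; see also \cite[Chapter VIII]{Rag}). Thus $\Delta=\Gamma\cap\R^{n,1}$ is a lattice of $\R^{n,1}$, and the projection $\Lambda$ of $\Gamma$ is a cocompact lattice of $SO_0(n,1)$ preserving $\Delta$.

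By the Borel density theorem \cite[Chapter V]{Rag}, each $\Lambda$-invariant quadratic form is $SO_0(n,1)$-invariant, and so is a multiple of the Minkowski form. In a basis of $\Delta$, invariance under $\Lambda$ is a system of rational linear equations. Therefore a nonzero multiple of the Minkowski form is rational on $\Delta$. By Meyer's theorem, an indefinite rational form in at least five variables has a nontrivial rational zero \cite[Chapter IV]{Serre}. So $\Delta$ contains a null vector $v\neq0$.

Write $SO_0(n,1)=C\Lambda$ with $C$ compact. The orbit of $v$ under $SO_0(n,1)$ is contained in $C\cdot(\Delta\smallsetminus\{0\})$, and so it stays away from the origin. But boosts multiply the null vector $v$ by arbitrarily small positive numbers, a contradiction.
\end{proof}

\end{document}
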